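\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\card}{\mathrm{card}\,}

\begin{document}

\begin{abstract}
We prove a version of Wiener's lemma for non-amenable groups. Let $G$ be a
Gromov hyperbolic group, a finitely generated Coxeter group, or a virtually
special group. If convolution by $f\in\ell^1(G)$ is invertible on
$\ell^2(G)$, then its inverse is dominated by a bounded convolution operator,
and the Fourier series of the inverse converges unconditionally in the
operator norm. The same holds on $\ell^p(G)$, $1<p<\infty$. No moment
condition is imposed on $f$. For amenable groups this property amounts to the
symmetry of $\ell^1(G)$, which forces a finitely generated group to be
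virtually nilpotent. The main tool is a Haagerup inequality for words
containing $k$ arbitrarily long letters, with a constant that does not depend
on their lengths.
\end{abstract}

\title[Convolution-Dominated Inverses]{Convolution-Dominated Inverses on
Non-Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

On which groups does Wiener's lemma hold? Let $G$ be a discrete group, and let
$\lambda(f)c=f*c$ be the convolution operator with matrix $f(xy^{-1})$.
Fendler, Gr\"ochenig, and Leinert~\cite{FGL} studied the algebra $CD(G)$ of
all matrices with $|A(x,y)|\le a(xy^{-1})$ for some $a\in\ell^1(G)$. They
proved that it is inverse-closed in $\mathcal B(\ell^2(G))$ when $G$ is
amenable and rigidly symmetric, and asked whether symmetry suffices. This
chapter has just been closed. By the work of Omland~\cite{Om} and
Jaur\'e~\cite{Ja}, symmetry and rigid symmetry are both equivalent to
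FC-hypercentrality. Thus a finitely generated group satisfies Wiener's lemma
in $\ell^1(G)$ only if it is virtually nilpotent.

For a non-amenable group, however, a summable inverse is too much to ask even
in the simplest case. If $\mu$ is a symmetric generating probability measure,
then $\delta_e-\mu$ is invertible on $\ell^2(G)$ by Kesten's theorem, and its
inverse, the Green function, is not summable. The natural requirement is that
the inverse be dominated by a convolution operator that is \emph{bounded on
$\ell^2(G)$}. On an amenable group nothing changes, because there
$\|\lambda(b)\|=\|b\|_1$ for $b\ge0$. We show that in this form Wiener's lemma
holds for large classes of groups of exponential growth.

\begin{thm}\label{main}
Assume that a subgroup of finite index in $G$ embeds in a finite direct
product of hyperbolic groups and finitely generated right-angled Coxeter
groups. If $f\in\ell^1(G)$ and $A=\lambda(f)$ is invertible on $\ell^2(G)$,
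then there exists $b\ge0$ such that $\lambda(b)$ is bounded on $\ell^2(G)$ and
\[
|A^{-1}(x,y)|\le b(xy^{-1}),\qquad x,y\in G .
\]
Moreover, the Fourier series $A^{-1}=\sum_x u(x)\lambda(\delta_x)$ converges
unconditionally in the operator norm.
\end{thm}

Besides the hyperbolic groups, the theorem covers finitely generated
right-angled Artin groups~\cite{DJ}, hence the virtually special
groups~\cite{HW1}. Among these are all finitely generated Coxeter
groups~\cite{HW2} and the fundamental groups of hyperbolic $3$-manifolds of
finite volume~\cite{Ag,Wi}. It also covers every subgroup of such a group. For
$G=\ZZ^d$ it is Wiener's original lemma. To our knowledge it is new already
for the free group on two generators. We prove it on all $\ell^p(G)$,
$1<p<\infty$, and deduce that the $\ell^p$-spectra of an arbitrary
$f\in\ell^1(G)$ are nested and invariant under $p\mapsto p'$.

The closest earlier results come from the property of rapid decay. It was
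discovered by Haagerup~\cite{Ha} for free groups, and it holds for hyperbolic
groups~\cite{Jo2,dlH} and for Coxeter groups~\cite{CR}. It yields
Theorem~\ref{main} when $f$ decays at a sufficient polynomial rate in the word
length~\cite{Jo1}; see~\cite{LY} for $\ell^p$. But a summable function need
not decay at any rate, and rapid decay alone does not imply the theorem. The
group of finitary permutations has polynomial growth, hence rapid decay, for a
suitable length function, and yet it is amenable and not symmetric~\cite{Om}.
Removing moment conditions is a known difficulty also for random walks on
hyperbolic groups, see~\cite{CFFT}.

The inverses in Theorem~\ref{main} lie in Lafforgue's maximal unconditional
completion of the group algebra~\cite{La}. One might expect a proof by showing
that this algebra is inverse-closed. We will see that it is not, as soon as
$G$ contains a non-abelian free group. The summability of $f$ has to be used
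in an essential way.

Our approach is to split $f$ into a part supported in a finite set $S$ and a
small tail, and to expand the powers of $f$ with the letters of the tail kept
fixed. This device is familiar from the theory of symmetric groups, compare
\cite{Hu} and \cite[Prop.~5.1]{Ja}. It leads to functions supported in sets
\[
S^{n_0}x_1S^{n_1}\cdots x_kS^{n_k},
\]
where nothing is known about the $x_i$. The main work is to prove a Haagerup
inequality on these sets whose constant is $C^k$ times a polynomial in
$\sum n_i$, with $C$ independent of $S$ and of the $x_i$. The reason behind it
is that the elements of such a set, however long, have few different lengths.
For hyperbolic groups this comes from a periodicity argument, and for Coxeter
groups from counting the degrees in a space of polynomials.

We do not obtain a characterization of all groups that satisfy the conclusion
of Theorem~\ref{main}. It fails for $SL_3(\ZZ)$, and we leave it open for
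cocompact lattices of higher rank and for mapping class groups.

Section~2 introduces the algebras and the uniform Haagerup inequality, and
Section~3 derives Wiener's lemma from it. The inequality is proved for
hyperbolic groups in Section~4 and for right-angled Coxeter groups in
Section~5. Section~6 shows that neither the summability nor the translation
invariance in Theorem~\ref{main} can be dropped.

\section{Dominated Convolution Operators and Uniform Decay}

Throughout, $1<p<\infty$, $p'=p/(p-1)$, and $p_0=\min(p,p')$. We write
$\|f\|_p$ for the $\ell^p$-norm of $f$, $\|f\|_{(p)}$ for the operator norm of
$\lambda(f)$ on $\ell^p(G)$, and $f^n$ for convolution powers. By looking at
one column and one row of the matrix we see that
\begin{equation}\label{eq:col}
\|f\|_{p_0}\le\|f\|_{(p)} .
\end{equation}

\begin{defi}
Set $\|f\|_{\cA_p}=\|\,|f|\,\|_{(p)}$. The algebra $\cA_p(G)$ is the closure
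of the finitely supported functions in the space of all $f$ with
$\|f\|_{\cA_p}<\infty$.
\end{defi}

Since $|f*h|\le|f|*|h|$, this is a Banach algebra, and
$\|f\|_{(p)}\le\|f\|_{\cA_p}\le\|f\|_1$. The norm is monotone in $|f|$.
Therefore the series $\sum_x u(x)\lambda(\delta_x)$ converges unconditionally
in $\mathcal B(\ell^p(G))$ for every $u\in\cA_p(G)$. The algebra $\cA_2(G)$ is
the algebra $\cA_{\max}(G)$ of~\cite{La}.

The next definition isolates the combinatorial content of Haagerup's argument;
compare the centroids of~\cite{CR,Sa}. For $E\subseteq G$ consider the
bipartite graph on two copies of $G$ whose edges are the pairs $(y,z)$ with
$y^{-1}z\in E$. We call $y^{-1}z$ the \emph{label} of the edge.

\begin{defi}
A colouring of these edges is \emph{good} if, in each connected component of
each colour class, distinct edges have distinct labels. The least number of
colours in a good colouring is denoted by $N(E)$.
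\end{defi}

\begin{lem}\label{lem:haag}
If $f$ is supported in a finite set $E$ and $q$ lies between $p$ and $p'$,
then
\[
\|f\|_{\cA_q}\le N(E)\,\|f\|_{p_0}\le N(E)\,\|f\|_{(p)} .
\]
\end{lem}
\begin{proof}
The norm of a matrix on $\ell^q$ is at most the $\ell^{q_0}$-norm of its
entries, where $q_0=\min(q,q')\ge p_0$. This follows from H\"older's
inequality for $q\le2$ and by duality for $q>2$. After inverting both indices,
$\lambda(|f|)$ has the matrix $|f|(y^{-1}z)$. A good colouring writes it as a
sum of $N(E)$ matrices. Each of them is a direct sum over connected
components, and the entries of one component have $\ell^{q_0}$-norm at most
$\|f\|_{q_0}\le\|f\|_{p_0}$. The second inequality is~\eqref{eq:col}.
\end{proof}

All our colourings will come from the following criterion.

\begin{lem}\label{lem:crit}
Suppose that the label $g$ of each edge $(y,z)$ is factored as $g=umv$ in such
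a way that, for edges of a given colour,
\begin{itemize}
\item[(a)] $m$ is constant,
\item[(b)] $u$ is determined by $y$, and $v$ is determined by $z$,
\item[(c)] $u$ is determined by $g$.
\end{itemize}
Then the colouring is good.
\end{lem}
\begin{proof}
The element $c=yu=zv^{-1}m^{-1}$ is the same for adjacent edges of one colour,
so it is constant on a component. Within this component $g$ determines
$y=cu^{-1}$ and $z=yg$.
\end{proof}

For a finite set $S\subseteq G$, $k\geq 0$, and $x_1,\dots,x_k\in G$ put
\[
E_S(x_1,\dots,x_k;n)=\bigcup_{n_0+\dots+n_k\le n}
S^{n_0}x_1S^{n_1}\cdots x_kS^{n_k}.
\]

\begin{defi}
The group $G$ has \emph{uniform decay} if there is a constant $C$ with the
following property. For every finite $S\subseteq G$ there is a polynomial
$P_S$ such that
\[
N\bigl(E_S(x_1,\dots,x_k;n)\bigr)\le C^kP_S(n)
\]
for all $k,n\ge0$ and all $x_1,\dots,x_k\in G$.
\end{defi}

The case $k=0$ gives rapid decay for finitely generated groups. It is
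essential that $C$ does not depend on $S$. If $G$ is finitely generated with
word length $|\cdot|$, we use the sets
\[
E(x_1,\dots,x_k;r)=\Bigl\{b_0x_1b_1\cdots x_kb_k:\ \sum_i|b_i|\le r\Bigr\},
\qquad r=1,2,\dots
\]
Every finite set lies in a ball, so uniform decay follows from an estimate
\begin{equation}\label{eq:ud}
N\bigl(E(x_1,\dots,x_k;r)\bigr)\le C^{k+1}r^D
\end{equation}
with constants $C,D$ that depend only on $G$ and its generating set.

\begin{prop}\label{prop:perm}
Uniform decay passes to subgroups, to finite direct products, and from a
subgroup of finite index to the whole group.
\end{prop}
\begin{proof}
The function $N$ is monotone, subadditive on unions, and invariant under
translations of $E$. If $E$ lies in a subgroup $H$, then the graph for $G$ is
a disjoint union of copies of the graph for $H$, so $N(E)$ is the same in both
groups. Colouring by pairs of colours gives
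$N(E_1\times E_2)\le N(E_1)N(E_2)$. This proves the first two assertions.

Let $G=\bigcup_{t\in T}Ht$ with a finite transversal $T\ni e$. Any product can
be written as $g_1\cdots g_m=\prod_i(t_{i-1}g_it_i^{-1})\cdot t_m$ with
$t_0=e$, $t_i\in T$, and $t_{i-1}g_it_i^{-1}\in H$. Hence
$E_S(x_1,\dots,x_k;n)$ is covered by $(\card T)^{k+1}$ translates of sets
$E_{S'}(x_1',\dots,x_k';n)\subseteq H$, where $S'=TST^{-1}\cap H$.
\end{proof}

\section{Wiener's Lemma}

We first estimate spectral radii.

\begin{prop}\label{prop:rad}
Let $G$ have uniform decay, and let $q$ lie between $p$ and $p'$. Then
\[
\lim_{n\to\infty}\|f^n\|_{\cA_q}^{1/n}\le\|f\|_{(p)}
\qquad\text{for all } f\in\ell^1(G).
\]
\end{prop}
\begin{proof}
Let $\theta=\|f\|_{(p)}$ and $\epsilon>0$. Write $f=f_0+f_1$, where $f_0$ has
finite support $S$ and $\|f_1\|_1\le\epsilon$. Then
\[
f^n=\sum_{k=0}^n\ \sum_{n_0+\dots+n_k=n-k}\ \sum_{x_1,\dots,x_k\in G}
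f_1(x_1)\cdots f_1(x_k)\,\phi ,
\]
where $\phi=f_0^{n_0}*\delta_{x_1}*f_0^{n_1}*\dots*\delta_{x_k}*f_0^{n_k}$ and
the series converges absolutely in $\ell^1(G)$. The function $\phi$ is
supported in $E_S(x_1,\dots,x_k;n)$, and
$\|\phi\|_{(p)}\le(\theta+\epsilon)^{n-k}$. By Lemma~\ref{lem:haag},
\[
\|f^n\|_{\cA_q}\le P_S(n)\sum_{k=0}^n\binom nk
(C\epsilon)^k(\theta+\epsilon)^{n-k}=P_S(n)(\theta+\epsilon+C\epsilon)^n .
\]
So the limit is at most $\theta+(C+1)\epsilon$. Since $C$ does not depend on
$S$, we may let $\epsilon\to0$.
\end{proof}

\begin{thm}\label{thm:wiener}
Let $G$ have uniform decay. If $f\in\ell^1(G)$ and $\lambda(f)$ is invertible
on $\ell^p(G)$, then $f$ is invertible in $\cA_q(G)$ for every $q$ between $p$
and $p'$, the endpoints included.
\end{thm}
\begin{proof}
We first construct a finitely supported $h$ with
$\|\delta_e-h*f\|_{(p)}<1$. Choose a finitely supported $f_0$ so close to $f$
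that $\lambda(f_0)$ is invertible on $\ell^p(G)$ and
$\|\lambda(f_0)^{-1}\|\,\|f-f_0\|_1<1$. Let $S$ be a finite symmetric set
containing its support, and let $H=\langle S\rangle$ carry the word length of
$S$. The inverse of $\lambda(f_0)$ commutes with right translations and with
the projection onto $\ell^p(H)$. So it equals $\lambda(u_0)$ with $u_0$
supported in $H$.

We apply the Combes--Thomas argument~\cite{CT}. Conjugation with the
multiplier $e^{\epsilon\min(|x|,M)}$ changes $\lambda(f_0)$ on $\ell^p(H)$ by
an operator of norm at most $(e^\epsilon-1)\|f_0\|_1$. For small $\epsilon>0$
the conjugated operators therefore have inverses bounded uniformly in $M$.
Applying them to $\delta_e$ and letting $M\to\infty$, we find that
$e^{\epsilon|\cdot|}u_0\in\ell^p$. The transposed operator gives the same for
$\ell^{p'}$. By Lemma~\ref{lem:haag} and the case $k=0$ of uniform decay, the
restriction of $u_0$ to the sphere of radius $n$ has $\cA_p$-norm
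$O(P_S(n)e^{-\epsilon n})$. Thus $u_0\in\cA_p(G)$. Since
$\|\delta_e-u_0*f\|_{(p)}<1$, a suitable truncation $h$ of $u_0$ has the
required property.

Now $\delta_e-h*f$ belongs to $\ell^1(G)$. By Proposition~\ref{prop:rad} the
series
\[
u=\sum_{n\ge0}(\delta_e-h*f)^n*h
\]
converges in $\cA_q(G)$ for all $q$ between $p$ and $p'$, and $u*f=\delta_e$.
As $\lambda(f)$ is invertible on $\ell^p(G)$, also $f*u=\delta_e$.
\end{proof}

Theorem~\ref{main} follows with $p=2$ and $b=|u|$ from
Theorem~\ref{thm:wiener}, Proposition~\ref{prop:perm}, and
Theorems~\ref{thm:hyp} and~\ref{thm:cox} below. We record two further
consequences. Let $\spec_p(f)$ be the spectrum of $\lambda(f)$ on $\ell^p(G)$.

\begin{cor}\label{cor:spec}
Let $G$ be as in Theorem~\ref{main} and $f\in\ell^1(G)$.

(i) For $1<p\le q\le2$ we have
\[
\spec_q(f)\subseteq\spec_p(f)=\spec_{p'}(f)=\spec_{\cA_p(G)}(f).
\]

(ii) If $F$ is holomorphic near $\spec_p(f)$, then
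$F(\lambda(f))=\lambda(u)$ for some $u\in\cA_p(G)$. In particular this holds
for all Riesz projections of $\lambda(f)$.
\end{cor}
\begin{proof}
For (i) apply Theorem~\ref{thm:wiener} to $z\delta_e-f$, once with $p$ and
once with $p'$. For (ii) use the holomorphic functional calculus of
$\cA_p(G)$.
\end{proof}

\noindent\textsl{REMARK:} In the language of Banach lattices, the resolvents
of $\lambda(f)$ are regular operators, so its order spectrum equals its
spectrum. For amenable groups the order spectrum of convolution operators was
studied by Arendt~\cite{Ar}. Note that (i) does not require $f=f^*$.

\section{Uniform Decay of Hyperbolic Groups}

Let $G$ be hyperbolic, with word metric $d(x,y)=|x^{-1}y|$ and balls $B_r$
about $e$. For each $g$ fix a geodesic from $e$ to $g$, and let $g[t]$ be its
vertex at distance $t$ from $e$. The Gromov product is
$(x\cdot y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$, and we omit $o$ if $o=e$. It
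changes by at most $d(o,o')$ when $o$ is replaced by $o'$. There is an integer
$\delta\ge1$ with the following two properties~\cite[III.H.1]{BH}.
\begin{itemize}
\item[(H1)] If $t\le(x\cdot y)_o$, then the points at distance $t$ from $o$ on
geodesics from $o$ to $x$ and to $y$ are at distance at most $\delta$.
\item[(H2)] $(x\cdot z)_o\ge\min\{(x\cdot y)_o,(y\cdot z)_o\}-\delta$.
\end{itemize}
All constants in this section, including those in $O(\cdot)$, depend only on
$G$ and its generating set.

The first lemma says that the cancellation between two long elements,
separated by a short one, can take only boundedly many essentially different
values. In a free group this follows from the periodicity theorem of Fine and
Wilf.

\begin{lem}\label{lem:cluster}
There is a constant $C_1$ such that, for all $x,y\in G$ and $r\ge1$, the
numbers $(x\cdot by)$, $b\in B_r$, lie in at most $C_1$ intervals of length
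$C_1r$.
\end{lem}
\begin{proof}
Put $R=2r+\delta$ and $\gamma(t)=x[t]$. For $h\in G$ let $M(h)=(x\cdot hx)$
and $\tau(h)=|hx|-|x|$, so that $|\tau(h)|\le|h|$. We need three estimates.
First,
\begin{equation}\label{eq:shift}
d\bigl(h^{\pm1}\gamma(t),\gamma(t\pm\tau(h))\bigr)\le2\delta
\quad\text{if } 2|h|\le t\le M(h)-2|h| .
\end{equation}
Indeed, let $|h|\le t\le M(h)-|h|$. Since $(e\cdot h)_{hx}\ge|x|-|h|$, (H1)
shows that $h\gamma(t)$ is within $\delta$ of $(hx)[t+\tau(h)]$. This point is
within $\delta$ of $\gamma(t+\tau(h))$, again by (H1). Replacing $t$ by
$t-\tau(h)$ gives the other sign. Second, (H2) applied along
$x,\gamma(t),h\gamma(t),hx$ gives
\begin{equation}\label{eq:disp}
M(h)\ge t-|h|-\tfrac12 d(\gamma(t),h\gamma(t))-2\delta,\qquad 0\le t\le|x| .
\end{equation}
Third, (H2) and induction give $M(h^j)\ge M(h)-j(|h|+\delta)$ for $j\geq 1$.

Let $J=\card B_{6\delta}$ and $\Sigma=\{h\in B_R: M(h)\ge20JR\}$. Take
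$g,h\in\Sigma$. For $0\le j\le J$ the estimate~\eqref{eq:shift} applies to
$g^j$ and to $h$ whenever $2JR\le t\le16JR$. Using it three times, we see that
$g^{-j}hg^j\gamma(5JR)$ is within $6\delta$ of $\gamma(5JR+\tau(h))$. Two of
these $J+1$ conjugates must coincide. Hence $h$ commutes with $g^j$ for some
$1\le j\le J$.

We claim that $M(g)<M(h)+20JR$ if $\tau:=|\tau(g)|\ge8\delta$. Suppose not.
Let $t=\lfloor M(h)\rfloor-2R$, and choose a multiple $n$ of $j$ with
$19JR\le n\tau\le20JR$. By $n$ applications of~\eqref{eq:shift}, one of the
points $g^{\pm n}\gamma(t)$ is within $2\delta n\le n\tau/4$ of
$\gamma(t+n\tau)$. Since $h$ commutes with $g^n$, it moves this point as far
as it moves $\gamma(t)$, that is, by at most $3R$. So $h$ moves
$\gamma(t+n\tau)$ by at most $3R+n\tau/2$, and~\eqref{eq:disp} yields the
contradiction
\[
M(h)\ge t+\tfrac34n\tau-\tfrac92R\ge M(h)+\tfrac{57}{4}R-\tfrac{15}2R>M(h).
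\]

By the claim, the values of $M$ on $\{g\in\Sigma:|\tau(g)|\ge8\delta\}$ lie in
one interval of length $20JR$. The other elements of $\Sigma$ move
$\gamma(2R)$ by at most $10\delta$, so there are at most $\card B_{10\delta}$
of them. Thus $M(B_R)$ is covered by $2+\card B_{10\delta}$ intervals of
length $20JR$.

Finally let $L(b)=(x\cdot by)$, and let $b_*$ maximize $L$ on $B_r$. Suppose
that $b\in B_r$ and $L(b)<L(b_*)-R$. For $h=bb_*^{-1}\in B_R$ we have
$(hx\cdot by)\ge L(b_*)-2r>L(b)+\delta$. Two applications of (H2) now give
$|L(b)-M(h)|\le\delta$, and the lemma follows.
\end{proof}

We use this to perform the cancellations one at a time. For $0\le j\le l$ let
$F_j(y_1,\dots,y_l;r)$ be the set of all products $b_0y_1b_1\cdots y_lb_l$ with
\[
\sum_i|b_i|\le r\qquad\text{and}\qquad
|b_0y_1\cdots b_{j-1}y_j|\ge|y_1|+\dots+|y_j|-r .
\]
For $j\le1$ the second condition is automatic. We call $2l-j$ the
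\emph{complexity} of this set, and we call the set \emph{straight} if $j=l$.

\begin{lem}\label{lem:reduce}
There is an integer $C_2$ such that every set $F_j(y_1,\dots,y_l;r)$ with
$j<l$ is covered by at most $C_2$ sets of the same form with smaller
complexity and with parameter $C_2r$.
\end{lem}
\begin{proof}
Since $F_0=F_1$, we may assume that $j\ge1$. By Lemma~\ref{lem:cluster} it is
enough to cover by one such set those products for which
$L=(y_j^{-1}\cdot b_jy_{j+1})$ lies in a given interval of length $C_1r$. As
$L\le\min(|y_j|,|y_{j+1}|+r)$, we can fix an integer $c$ such that
\[
0\le c\le\min(L,|y_j|,|y_{j+1}|),\qquad L-c=O(r)
\]
for all these products. Fix geodesic factorizations $y_j=y'u$ and
$y_{j+1}=vy''$ with $|u|=|v|=c$, and put $b'=ub_jv$. Then
$y_jb_jy_{j+1}=y'b'y''$. Applying (H2) along
$u^{-1},y_j^{-1},b_jy_{j+1},b_jv$ gives $(u^{-1}\cdot b_jv)\ge c-r-2\delta$,
so $|b'|\le3r+4\delta$. Moreover,
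\[
|y'b'y''|\ge|y_j|+|y_{j+1}|-r-2L=|y'|+|y''|-O(r).
\]

Let $Q=b_0y_1\cdots y_{j-1}b_{j-1}$, $P=Qy'$, $Z=Pb'y''$, and
$\sigma=|y_1|+\dots+|y_{j-1}|$. Then $|Q|\le\sigma+r$ and
$|P|\ge\sigma+|y'|-r$. Consequently, for a constant $C'$,
\[
(e\cdot Q)_P\ge|y'|-r,\qquad (Q\cdot Z)_P\le C'r .
\]
If $|y'|>(C'+1)r+\delta$, then (H2) forces $(e\cdot Z)_P\le C'r+\delta$, and
so $|Z|\ge\sigma+|y'|+|y''|-O(r)$. In this case our products lie in
\[
F_{j+1}(y_1,\dots,y_{j-1},y',y'',y_{j+2},\dots,y_l;C_2r).
\]
Otherwise $b_{j-1}y'b'$ has length $O(r)$, and
$|Qb_{j-1}^{-1}|\ge\sigma-2r$. Then they lie in
\[
F_{j-1}(y_1,\dots,y_{j-1},y'',y_{j+2},\dots,y_l;C_2r).
\]
In both cases the complexity has dropped by one.
\end{proof}

\begin{lem}\label{lem:straight}
A straight set $F=F_l(y_1,\dots,y_l;r)$ satisfies $N(F)=O((l+1)r^2)$.
\end{lem}
\begin{proof}
Let $\sigma_i=|y_1|+\dots+|y_i|$. For $g\in F$ fix a representation
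$g=b_0y_1\cdots y_lb_l$ as in the definition. Then
$\sigma_l-2r\le|g|\le\sigma_l+r$, and the corresponding broken geodesic from
$e$ to $g$ has length at most $|g|+3r$. Hence $(a\cdot a'')_{a'}\le2r$ for any
three points $a,a',a''$ in this order on the path. Put
$P_i=b_0y_1\cdots y_{i-1}b_{i-1}$ and $t_i=|P_iy_i|-|y_i|$, so that
$|t_i-\sigma_{i-1}|\le3r$. We apply (H1) at the vertex $P_iy_i$ of the
triangle $e,P_i,P_iy_i$, and then at the vertex $e$ of the triangle
$e,P_iy_i,g$. This gives
\begin{equation}\label{eq:track}
d\bigl(P_i\,y_i[s],\,g[t_i+s]\bigr)\le2\delta
\qquad\text{for } 2r\le s\le|y_i|-2r .
\end{equation}

Let $(y,z)$ be an edge with label $g$, and let $t=(y^{-1}\cdot g)$. Then
$(z^{-1}\cdot g^{-1})=|g|-t$. We choose integers
$0\le\alpha\le t\le\beta\le|g|$ as follows. If
$\sigma_{i-1}+5r\le t\le\sigma_i-5r$ for some $i$, take $\alpha=t_i+2r$ and
$\beta=t_i+|y_i|-2r$. Otherwise $t$ is within $5r$ of one of
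$\sigma_0,\dots,\sigma_l$, and we take $\alpha=\lfloor t\rfloor$ and
$\beta=\lceil t\rceil$. Set
\[
u=g[\alpha],\qquad m=g[\alpha]^{-1}g[\beta],\qquad v=g[\beta]^{-1}g .
\]
In the first case $m\in B_{2\delta}\,y_i[2r]^{-1}y_i[|y_i|-2r]\,B_{2\delta}$
by~\eqref{eq:track}, and in the second case $|m|\le1$. So there are
$O((l+1)r)$ possibilities for the pair $(\alpha,m)$, and $O(r)$ for $|g|$. By
(H1),
\[
u=(y^{-1})[\alpha]\,a,\qquad v^{-1}=(z^{-1})[\,|g|-\beta\,]\,a'
\qquad\text{with } a,a'\in B_\delta .
\]
Give the edge the colour $(\alpha,m,|g|,a,a')$. Since $\beta=\alpha+|m|$, the
conditions of Lemma~\ref{lem:crit} hold.
\end{proof}

\begin{thm}\label{thm:hyp}
Every hyperbolic group satisfies~\eqref{eq:ud} with $D=2$, and hence has
uniform decay.
\end{thm}
\begin{proof}
The set $E(x_1,\dots,x_k;r)=F_0(x_1,\dots,x_k;r)$ has complexity $2k$. By
Lemma~\ref{lem:reduce} it is covered by $C_2^{2k}$ straight sets with $l\le k$
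and parameter at most $C_2^{2k}r$. Lemma~\ref{lem:straight} and the
subadditivity of $N$ give the bound $O((k+1)C_2^{6k}r^2)$.
\end{proof}

\section{Uniform Decay of Right-Angled Coxeter Groups}

Now let $G$ be a right-angled Coxeter group. It is generated by a finite set
$V$ of involutions, and the only further relations say that certain pairs
commute. We call two generators \emph{linked} if they do not commute.
Constants in this section depend only on $\card V$. We use the following
standard facts, see~\cite{Da}.

A word is reduced if and only if any two occurrences of a letter are separated
by a letter linked to it. Two reduced words for $g$ differ by exchanges of
adjacent commuting letters. So the number $|g|_s$ of letters $s$ in such a
word is well defined. Order the positions of a reduced word by the transitive
closure of the relation ``$i$ precedes $j$, and their letters are equal or
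linked''. The factorizations $g=uv$ with $|g|=|u|+|v|$ correspond to the order
ideals; we call $u$ a prefix and $v$ a suffix of $g$. Since the letters $s$
form a chain, a prefix $u$ of $g$ is determined by the numbers $|u|_s$,
$s\in V$, and likewise for suffixes. Finally, the Cayley graph is median: for
any three vertices there is a vertex that lies on a geodesic between each two
of them.

The role of Lemma~\ref{lem:cluster} is now played by linear algebra.

\begin{lem}\label{lem:few}
For $s\in V$ the function $g\mapsto|g|_s$ takes at most
$2(r+1)(\card V)^{2k}$ values on $E(x_1,\dots,x_k;r)$.
\end{lem}
\begin{proof}
We use the reflection representation with a parameter $X$, in the form of the
numbers game~\cite[Ch.~4]{BB}. For linked $v,w$ let $\kappa_{vw}=X$ if
$s\in\{v,w\}$, and $\kappa_{vw}=1$ otherwise. Let $v\in V$ act on
$\phi\in\RR[X]^V$ by
\[
\phi_v\mapsto-\phi_v,\qquad
\phi_w\mapsto\phi_w+2\kappa_{vw}\phi_v\quad(w\text{ linked to }v),
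\]
the other coordinates being fixed. We say that $v$ is \emph{played with value}
$\phi_v$. These maps satisfy the relations of $G$ and define a right action.
Let $\deg g$ be the largest degree of a coordinate of $(1,\dots,1)\cdot g$. We
claim that
\begin{equation}\label{eq:deg}
2|g|_s-2\le\deg g\le2|g|_s+1 .
\end{equation}

Play a reduced word for $g$. The maximum of $\deg\phi_s-1$ and of the
$\deg\phi_v$, $v\ne s$, increases by at most $2$ when $s$ is played, and does
not increase otherwise. This gives the upper bound.

For the lower bound substitute a real number $X\ge1$. We show by induction
that every letter is played with positive value, and that
\begin{equation}\label{eq:inv}
\phi_v<0\ \text{ implies }\ \phi_w\ge\kappa_{vw}|\phi_v|
\ \text{ for all $w$ linked to $v$.}
\end{equation}
Let $v$ be played with value $a>0$. By~\eqref{eq:inv} a linked coordinate
$\phi_w$ is at least $-a$ before the move, so it is at least $\kappa_{vw}a$
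afterwards. No coordinate other than $\phi_v$ decreases. Hence~\eqref{eq:inv}
persists, and $\max_w|\phi_w|$ does not decrease. Before $v$ occurs again, a
linked letter $w$ is played. The first such letter has value at least
$\kappa_{vw}a$ and raises $\phi_v$ to at least $\kappa_{vw}^2a>0$. This
completes the induction. It also shows that the $j$-th letter $s$ is played
with value at least $X^{2j-2}$. So at the end
$\max_w|\phi_w|\ge X^{2|g|_s-2}$ for all $X\ge1$, and~\eqref{eq:deg} follows.

The matrix entries of $b\in G$ have degree at most $|b|$. Thus, for
$g\in E(x_1,\dots,x_k;r)$, all coordinates of $(1,\dots,1)\cdot g$ lie in the
real span of the polynomials $X^j\xi_1\cdots\xi_k$, where $0\le j\le r$ and
$\xi_i$ is a matrix entry of $x_i$. This space has dimension at most
$(r+1)(\card V)^{2k}$. Polynomials of distinct degrees are linearly
independent, so $\deg g$ takes at most this many values. By~\eqref{eq:deg}
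each of them allows at most two values of $|g|_s$.
\end{proof}

\begin{thm}\label{thm:cox}
Every finitely generated right-angled Coxeter group satisfies~\eqref{eq:ud},
and hence has uniform decay.
\end{thm}
\begin{proof}
\emph{Step 1: the surviving letters.} Fix reduced words for $x_1,\dots,x_k$.
For each $g\in E=E(x_1,\dots,x_k;r)$ fix a representation
$g=b_0x_1\cdots x_kb_k$ and reduced words for the $b_i$. We call these $2k+1$
words the \emph{blocks}. Read their concatenation from left to right, keeping
a reduced word: a new letter $s$ is either appended or cancels the last $s$
present. The letters that \emph{survive} to the end form a reduced word for
$g$.

Two letters of one block never cancel each other. To see this, consider the
first such cancellation, between two letters $s$. The block contains a letter
linked to $s$ between them. The first of these cannot cancel across $s$, so it
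was appended, and by minimality it is still present. This prevents the
cancellation.

Let $h_s(t)$ be the number of letters $s$ present after $t$ letters have been
read. On each block $h_s$ first decreases and then increases. Its minimum on
the block $x_i$ is therefore $\frac12(h'+h''-|x_i|_s)$, where $h',h''$ are its
values at the two ends of the block. Call $t$ a \emph{free time} if it is not
strictly inside a block $x_i$. At a free time the product read so far lies in
one of the sets $E(x_1,\dots,x_i;r)$, $0\le i\le k$. Let $\Lambda$ consist of
all values of the $h_s$ at free times and all their minima on the blocks
$x_i$, for all $s\in V$ and $g\in E$. By Lemma~\ref{lem:few},
\begin{equation}\label{eq:Lambda}
\card\Lambda\le C_3^{k+1}r^2 .
\end{equation}

The number of surviving letters $s$ among the first $t$ letters is
$\min_{t'\ge t}h_s(t')$. At a free time this number belongs to $\Lambda$. If
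it equals $\alpha$ and $\beta$ at the two ends of the block $x_i$, then the
surviving letters $s$ of this block are those that raise $h_s$ to a level in
$(\alpha,\beta]$. Their positions in $x_i$ are determined by $\alpha$,
$\beta$, and $h''$. Hence the surviving subword $x_i'$ of $x_i$ is determined
by $i$ and by $3\,\card V$ elements of $\Lambda$.

\emph{Step 2: the colouring.} Let $(y,z)$ be an edge with label $g$, and let
$\mu$ be the median of $e,y,z$. Then $y^{-1}\mu$ is a prefix of both $g$ and
$y^{-1}$, and $\mu^{-1}z$ is a suffix of both $g$ and $z$. Let $I$ be the
order ideal of surviving letters that corresponds to $y^{-1}\mu$.

A \emph{bundle} is either a single surviving letter of a block $b_i$, or the
non-empty set of all surviving letters $s$ in one block $x_i$. A bundle is
\emph{cut} if it meets both $I$ and its complement. For each $s$ at most one
bundle of letters $s$ is cut. Let $U\subseteq I$ be the ideal generated by the
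bundles contained in $I$. Let $U'$ be the upper set generated by the bundles
disjoint from $I$; it is disjoint from $I$. We obtain a reduced factorization
$g=umv$, where $u$ consists of the letters in $U$, $v$ of those in $U'$, and
$m$ of the rest. Here $u$ is a prefix of both $g$ and $y^{-1}$, and $v$ is a
suffix of $z$. By Lemma~\ref{lem:crit}, the colouring by
\[
\bigl(m,\ (|u|_s)_{s\in V},\ (|v|_s)_{s\in V}\bigr)
\]
is good.

\emph{Step 3: the number of colours.} All letters of $m$ belong to cut
bundles. We claim that a letter of $x_i'$ belongs to $U$ if and only if it
lies in or below a bundle of $x_i'$ that is contained in $I$. Indeed, suppose
it lies below a letter of $I$ in a later block, and take a chain of equal or
linked letters between the two. The last member of the chain in $x_i'$ is
equal or linked to a letter of $I$ in a later block. So its whole bundle lies
below that letter and is contained in $I$. This proves the claim, and the
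symmetric statement holds for $U'$. Since the order between letters of $x_i'$
depends only on the word $x_i'$, the colour is determined by the following
data for each $s\in V$:
\begin{itemize}
\item the number $|g|_s$;
\item if no bundle of letters $s$ is cut, the number of letters $s$ in $I$;
\item if such a bundle is cut and lies in $x_i$, the index $i$, the number of
surviving letters $s$ before this block, the word $x_i'$, and for each bundle
of $x_i'$ whether it is contained in $I$, disjoint from $I$, or cut.
\end{itemize}
Each of the three numbers of letters in this list counts the surviving letters
$s$ up to a free time, and so belongs to $\Lambda$. By Step~1 the number of
colours is at most $\bigl(3(k+1)\,\card\Lambda\bigr)^{C_4}$. In view
of~\eqref{eq:Lambda} this proves~\eqref{eq:ud}.
\end{proof}

\section{Sharpness of the Hypotheses}

Theorem~\ref{main} passes from absolute to unconditional convergence. We now
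show that unconditional convergence of the Fourier series of $f$ is not a
sufficient hypothesis. The iteration of resolvents below is the one used by
Omland~\cite{Om} in $\ell^1(G)$. He perturbs by a single separating group
element. In $\cA_2(G)$ we use instead a copy of the flip on a tensor product.

\begin{lem}\label{lem:flip}
Let $H$ be a finitely generated free group, and let $u$ be a function on $H$
with $\|u\|_{(2)}<\infty$ and $0<M\le\|u\|_{\cA_2}\le\infty$. Then there exist
a free group $H'$ obtained from $H$ by adding finitely many generators, a
finitely supported $s\ge0$ on $H'$, and a homomorphism $\chi:H'\to\ZZ$, such
that $\chi=0$ on $H$, $\chi=1$ on the support of $s$, and
\[
\|s\|_{\cA_2}\le2,\qquad \|u*s*u\|_{\cA_2}\ge M^2/2 .
\]
\end{lem}
\begin{proof}
Choose a finite $F\subseteq H$ such that the matrix
$A=(|u(xy^{-1})|)_{x,y\in F}$ has $\|A\|^2>M^2/2$. Add free generators
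$a_x,b_x$, $x\in F$, to obtain $H_1$, and one more generator $c$ to obtain
$H'$. Let $\nu=\frac1n\sum_{i=1}^n\delta_{c^i}$. For a finite matrix $T$
indexed by elements of $H_1$ put
\[
\Phi_n(T)=\sum_{g,h}T(g,h)\,\delta_g*\nu*\nu^**\delta_{h^{-1}} .
\]
We claim that $\|\Phi_n(T)\|_{(2)}\to\|T\|$ as $n\to\infty$. Let $P$ be the
projection onto the reduced words that begin with $c^{\pm1}$. Then
$\|(1-P)\lambda(\nu)\|=n^{-1/2}$, and $P\lambda(\delta_g)P=0$ for
$g\in H_1\setminus\{e\}$. So $\|\nu^**\delta_g*\nu\|_{(2)}\le2n^{-1/2}$ for
these $g$. The row $W=(\lambda(\delta_g*\nu))_g$, taken over the finite index
set of $T$, therefore satisfies $W^*W=1\otimes\lambda(\nu^**\nu)+o(1)$. Since
$\|\nu\|_{(2)}=1$,
\[
\|\Phi_n(T)\|_{(2)}=\|(W^*W)^{1/2}(T\otimes1)(W^*W)^{1/2}\|\to\|T\| .
\]

Let $s=\Phi_n(T)$, where $T(xa_y,yb_x)=1$ for $x,y\in F$ and all other entries
vanish. This is a partial permutation matrix, so $\|T\|=1$. By the uniqueness
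of reduced words, for $g,h\in H$,
\[
(u*s*u)(ga_yc^ib_x^{-1}h^{-1})=u(gx^{-1})\,(\nu*\nu^*)(c^i)\,u(yh^{-1}).
\]
Hence $|u*s*u|\ge\Phi_n(T')$, where $T'(ga_y,hb_x)=A(g,x)A(y,h)$ for
$g,h,x,y\in F$. Up to a relabelling of rows and columns, $T'$ is $A\otimes A$.
Both estimates follow for large $n$. Let $\chi$ be $1$ on the $a_x$ and $0$ on
all other generators.
\end{proof}

\begin{thm}\label{thm:sharp}
If $G$ contains a non-abelian free group, then there is $f\in\cA_2(G)$ such
that $\lambda(f)$ is invertible on $\ell^2(G)$, but its inverse is not
dominated by any bounded convolution operator. In particular, $\cA_2(G)$ is
not inverse-closed in $\mathcal B(\ell^2(G))$.
\end{thm}
\begin{proof}
Convolution norms do not change when we pass from a subgroup to $G$. So we may
assume that $G$ is free of countably infinite rank. Let $M_j=2^{j+6}$. We
construct finitely supported $f_j$ with $\|f_j\|_{(2)}\le\frac12$ such that
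$u_j=\sum_{n\ge0}f_j^n$ satisfies $\|u_j\|_{\cA_2}\ge M_j$.

Take two generators $a,b$. Since the supremum norm and the $\ell^1$-norm are
not equivalent on trigonometric polynomials, there is a finitely supported
$\phi$ on $\langle b\rangle$ with $\|\phi\|_{(2)}\le\frac14$ and
$\|\phi\|_1\ge M_0$. Let $f_0=\delta_a*\phi$. The restriction of $u_0$ to the
words with exponent sum $1$ in $a$ is $f_0$, so
$\|u_0\|_{\cA_2}\ge\|\phi\|_1\ge M_0$.

Given $f_j$, apply Lemma~\ref{lem:flip} to $u_j$ and $M_j$, and put
$f_{j+1}=f_j+4s/M_j$. These increments have $\cA_2$-norm at most $8/M_j$, and
$\sum_j8/M_j=\frac14$. The restriction of $u_{j+1}$ to $\{\chi=0\}$ is $u_j$,
and its restriction to $\{\chi=1\}$ is $4\,u_j*s*u_j/M_j$. Thus
$|u_{j+1}|\ge|u_j|$ and $\|u_{j+1}\|_{\cA_2}\ge2M_j=M_{j+1}$.

The limit $f=\delta_e-\lim f_j$ exists in $\cA_2(G)$, and $\lambda(f)$ has the
inverse $\lambda(u)$ with $u=\lim u_j$. Since $|u|\ge|u_j|$ for all $j$, we
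get $\|u\|_{\cA_2}=\infty$.
\end{proof}

\noindent\textsl{REMARK:} Theorem~\ref{main} does not extend from convolution
operators to all of $CD(G)$ on any group of exponential growth. For each
$g\ne e$ take a shortest path from $e$ to $g$ whose steps are left
multiplications by generators, and make these paths disjoint by right
translations. Let $T\in CD(G)$ be the partial isometry that advances one step
along each path. For $0<\theta<1$ the matrix $(I-\theta T)^{-1}$ has an entry
$\theta^{|g|}$ on the $g$-th diagonal. If $\theta$ is close to $1$, no
dominating sequence is even square summable.

Some hypothesis on the group is needed as well. The domination property of
Theorem~\ref{main} passes to subgroups, and for an amenable subgroup $H$ it
implies the symmetry of $\ell^1(H)$. By~\cite{Om} every amenable subgroup must
therefore be FC-hypercentral. This excludes $SL_3(\ZZ)$, which contains a
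group $\ZZ^2\rtimes\ZZ$ of exponential growth.

\end{document}
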